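\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bin}{\{0,1\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stray}{stray}
\DeclareMathOperator{\shed}{shed}

\title{Invertible Bloom Lookup Tables\\ with Near-Optimal Memory and No Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
An Invertible Bloom Lookup Table (IBLT) is a linear sketch of a set of key-value pairs. Each update touches few cells, and the set can be listed whenever it contains at most $n$ pairs. Space-efficient IBLTs rely on random hashing and fail with positive probability.

We construct an IBLT that uses no randomness and never fails. For keys from a universe $U$, values of $\ell$ bits and any constant $\alpha>0$, it takes $O(n(\ell+\lg^{1+\alpha}|U|))$ bits, while $n(\ell+\lg(|U|/n))$ bits are necessary. When $\ell$ exceeds a polynomial in $\lg|U|$, it takes only $(1+\varepsilon)n\ell$ bits. Updates take polylogarithmic time per bit of the value, and listing takes near-linear time. The construction is fully explicit.

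The direct route to such a result requires lossless expanders that are not known explicitly. We avoid them by overlaying the levels of a trie, each with a different delay, so that the decoder can predict almost everything it has not yet seen.

As an application, we obtain explicit $n$-wise independent hash functions that occupy $O(n)$ words and are evaluated in polylogarithmic time, for words and hash values of $\lg^{1+\alpha}|U|$ bits.
\end{abstract}

\section{Introduction}

The Invertible Bloom Lookup Table (IBLT) of Goodrich and Mitzenmacher~\cite{GM11} maintains a set of key-value pairs under insertions and deletions. Its size is governed by a threshold $n$. The set may grow far beyond $n$, but whenever it is back below the threshold, a ListEntries operation returns all of it.

A typical use is set reconciliation~\cite{MTZ03}. Alice sends the IBLT of her set to Bob, who deletes his own pairs from it and lists what remains. Some of Bob's deletions are \emph{false}, meaning that Alice never inserted the pair. The IBLT should report these as well.

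An IBLT adds each pair to a few cells that are determined by its key. It is thus a linear map with \emph{sparse columns}. Linearity lets us subtract tables and update them under homomorphic encryption, and sparsity makes each update cheap.

\paragraph*{Memory Usage and Randomness.}
The original IBLT selects cells with fully random hash functions, and its size grows as the failure probability $\delta$ shrinks. Fleischhacker, Larsen, Obremski and Simkin~\cite{FLOS23} reduced both costs. Their Stacked IBLT has $O(n+\lg(1/\delta)\lg\lg(1/\delta))$ cells and uses $O(\lg(\lg(n)/\delta))$-wise independent hashing. They were motivated by cryptography, where a failure leaks information about the stored set. The natural goal of this line of work is an IBLT with optimal memory, no randomness and $\delta=0$. Such an IBLT is also correct when the set is chosen by an adversary who knows everything about the table.

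Any two of small memory, sparse columns and determinism can be had together. Random hashing gives the first two. Algebraic sketches~\cite{MTZ03,DORS08} are small and deterministic, but every key contributes to every cell. Explicit selectors~\cite{Ind02,CK05} are sparse and deterministic, but multiply the number of cells by a polynomial in $\lg|U|$. Matrices with all three properties exist by a counting argument~\cite{LPP24}, which gives neither a construction nor a decoder.

\subsection{Our Contributions}

We give an explicit IBLT that essentially has all three properties. Throughout, keys come from $U=\bin^u$ and values have length $\ell\ge1$.

\begin{theorem}\label{thm:iblt}
Let $\alpha,\varepsilon>0$ be constants. For every threshold $n$, there is a deterministic IBLT of $O(n(\ell+u^{1+\alpha}))$ bits in which ListEntries always succeeds when the number of pairs plus the number of false deletions is at most $n$. Insertions and deletions take time $\ell\cdot\poly(u)$, and ListEntries takes time $n\ell\cdot\poly(u)$. If $\ell$ is at least a sufficiently large polynomial in $u$, then $(1+\varepsilon)n\ell$ bits suffice.
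\end{theorem}

The construction needs no preprocessing and no advice. Its memory is optimal up to a constant factor for $\ell\ge u^{1+\alpha}$, and up to a factor $O(u^\alpha)$ for all $\ell$ when $n\le|U|^{1-\Omega(1)}$. For comparison, each cell of a Stacked IBLT carries a checksum of at least $\lg(1/\delta)$ bits. Already for $\delta=2^{-u^{1+\alpha}}$, our table is asymptotically no larger.

Theorem~\ref{thm:iblt} rests on a sketch for arbitrary sparse vectors.

\begin{theorem}\label{thm:sketch}
Fix a prime $p$ and a constant $\alpha>0$. For all $n$ and $\ell$, there is an explicit linear map
\[
\Phi:(\F_p^\ell)^U\to\F_p^{\,O(n(\ell+u^{1+\alpha}))}
\]
with update time $\ell\cdot\poly(u)$, such that every vector $v$ with at most $n$ non-zero entries can be computed from $\Phi v$ deterministically in time $n\ell\cdot\poly(u)$.
\end{theorem}

For $p=2$ and $\ell=1$, this is the parity-check matrix of a binary code of length $|U|$ that corrects $n$ errors. It has $O(n\lg^{1+\alpha}|U|)$ rows, close to the $n\lg|U|$ of a BCH code, and its columns have polylogarithmic weight.

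\paragraph*{Highly Independent Hashing.}
Siegel~\cite{Sie04} asked how quickly an $n$-wise independent hash function can be evaluated in a given amount of space. He proved that with $O(n)$ words, each as long as a hash value, $\Omega(\min\{n,\lg(|U|/n)\})$ probes are necessary. Larsen, Pagh, Persiano, Pitassi, Yeo and Zamir~\cite{LPP24} matched this in the cell probe model, using a non-explicit graph with non-explicit coefficients, and left an explicit construction open. They report that Bauwens and Zimand can construct a suitable graph of polylogarithmic degree, which still leaves the coefficients. Transposing our sketch gives an explicit construction with linear space and polylogarithmic time, for words of $u^{1+\alpha}$ bits.

\begin{theorem}\label{thm:hash}
Let $\alpha,\varepsilon>0$ be constants. There is an explicit, exactly $n$-wise independent family of functions $U\to\bin^\ell$ whose seed consists of $O(n(\ell+u^{1+\alpha}))$ uniform bits and whose evaluation time is $\ell\cdot\poly(u)$. If $\ell$ is at least a sufficiently large polynomial in $u$, then $(1+\varepsilon)n\ell$ bits suffice.
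\end{theorem}

\paragraph*{Limitations.}
We do not reach $\alpha=0$. Our polynomials in $u$ have large degrees that depend on $\alpha$, so the randomized IBLTs remain far faster. As in~\cite{FLOS23}, we do not consider the retrieval of single values.

\subsection{Some More Related Works}

Belazzougui, Kucherov and Walzer~\cite{BKW24} lower the failure probability of IBLTs with a stash. Klausen, Pagh and Walzer~\cite{KPW26} achieve $1+\varepsilon$ times the optimal space with constant update time. Both constructions are randomized and may fail. Mizrahi, Bar-Lev, Yaakobi and Rottenstreich~\cite{MBYR22} study IBLTs in which peeling is guaranteed to succeed, and leave other decoders to future work.

Barkay, Porat and Shalem~\cite{BPS15} give an algebraic sketch polylogarithmic update time by processing updates in batches. The matrix itself stays dense, so this yields neither a sparse sketch of a single pair nor a fast hash function. The expanders of Guruswami, Umans and Vadhan~\cite{GUV09} give explicit sparse sketches and hash functions, but with $n^{1+\Omega(1)}$ cells. The fast hash functions of Christiani, Pagh and Thorup~\cite{CPT15} sample their expanders, and are independent only if the sample is good.

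\subsection{Technical Contributions}

The central step in~\cite{FLOS23} is to hash $n$ keys into $O(n)$ cells so that most keys are alone. A deterministic substitute would be a fixed list of $\poly(u)$ functions, most of which do this for any given set. This is a lossless expander of polylogarithmic degree and optimal size, and no explicit one is known. Nor would it settle the case of short values, since every key would be written down $\poly(u)$ times. We instead proceed in three steps.

\paragraph*{Clustered Keys.}
Such hashing is possible for \emph{clustered} sets, in which most elements share a long prefix with many others. The remaining bits of an element can then serve as a long seed for hashing its prefix (Section~\ref{sec:clustered}). This is the block-source technique from the literature on extractors~\cite{NZ96,RSW06,TUZ07}. Its well-known difficulty is that the right prefix length is unknown. Trying all lengths costs a factor $u$ in memory.

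\paragraph*{Staggering.}
Our main idea is that a linear sketch can try all lengths in the same memory. We cut the values into $L$ \emph{planes} and place the sums of plane $j$ over the trie nodes of depth $i$ into \emph{slot} $i+j$. There are only $L+u$ slots. Each contains sums from every depth, but a sum can be predicted from earlier slots unless the trie branches just above it. We arrange that nearly all branching happens at nodes with many keys below them. The unpredictable part of a slot is then sparse and clustered (Section~\ref{sec:long}). Similar shifts appear in convolutional codes, and the delays play the role of the weights in basis isolation~\cite{AGKS15}.

\paragraph*{Short Values.}
So far the values must be long. We make them long by collecting the power sums of many keys at one trie node. A power sum has $u$ bits and is staggered over $u$ levels, so this costs about $u^2$ bits per key. We then recurse on tries of large degree. Each round turns an exponent $1+1/r$ into $1+1/(r+1)$ (Section~\ref{sec:short}). The difficulty is that the decoder does not know the trie, and that a node with many keys can imitate a node with few. We show that a decoder that learns from earlier planes makes only $O(n)$ wrong predictions per slot.

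\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$ and $\lg$ for the binary logarithm. The prime $p$ is fixed, and elements of $\F_p$ are called \emph{digits}. Hidden constants and polynomials may depend on all parameters declared constant. By padding keys, we assume that $u$ is sufficiently large.

A \emph{sketch} is an $\F_p$-linear map on vectors whose entries, called values, lie in $\F_p^\ell$. Its \emph{size} is the length of its output. It is \emph{explicit} if the non-zero part of the sketch of a vector with a single non-zero entry can be computed in time $\ell\cdot\poly(u)$. It \emph{recovers} a class of $n$-sparse vectors if each of them can be computed from its sketch in time $n\ell\cdot\poly(u)$. Recovery \emph{with hint $T$} means that the decoder is also given a set $T$ containing the support. All algorithms are deterministic.

\paragraph*{Power Sums.}
We use extension fields of $\F_p$ of degree $\poly(u)$, which can be constructed deterministically~\cite{Sho90}. Their elements are called \emph{symbols}. We identify indices $x$ with distinct non-zero symbols $\xi_x$. The first $m$ \emph{power sums} of a vector $v$ of symbols are $\sum_x v_x\xi_x^e$ for $0\le e<m$. The \emph{complexity} of a finite sequence is the length of its shortest linear recurrence. We use the following standard facts~\cite{Ber68,Mas69}, along with polynomial-time decoding of Reed--Solomon codes.
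\begin{description}
\item[(P1)] An $m$-sparse vector is determined by its first $m$ power sums and a hint of size at most $m$. In particular, it is zero if these sums vanish.
\item[(P2)] Given $m\ge2R$ power sums, at most one $R$-sparse vector matches them. In polynomial time, we can find it or report that there is none.
\item[(P3)] Complexity is subadditive, and the power sums of a $k$-sparse vector have complexity at most $k$. If a sequence has complexity $k$, then the shortest recurrence of any prefix of length at least $2k$ generates the whole sequence. It can be found in polynomial time.
\end{description}

\paragraph*{Explicit Graphs.}
A graph is a map $\Gamma:[N]\times[D]\to[M]$. It is explicit if it can be evaluated in time polynomial in the length of its input and output. We call the elements of $[M]$ \emph{cells}. The edges of $T\subseteq[N]$ are the pairs in $T\times[D]$, and such an edge is \emph{shared} if another edge of $T$ has the same cell. If $|\Gamma(T)|\ge D|T|-\beta$, then at most $2\beta$ edges are shared. The graph is \emph{$(K,\eta)$-lossless} if $|\Gamma(T)|\ge(1-\eta)D|T|$ whenever $|T|\le K$.

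\begin{theorem}\label{thm:graphs}
The following explicit graphs exist.
\begin{enumerate}
\item[(i)] \cite{GUV09} For $K\le N$ and $\gamma>0$, a $(K,\gamma)$-lossless graph with $D=\poly(\lg(N)/\gamma)$ and $M\le D^2K^2$.
\item[(ii)] \cite{CRVW02} For all $N,K$ and constant $\eta>0$, a $(K,\eta)$-lossless graph with $M=O(KD)$, where $D$ is a power of two and $\lg D=O((\lg\lg(4+N/K))^3)$.
\item[(iii)] \cite{GUV09} For powers of two $N\ge M^2$ and constant $\eta>0$, an extractor with $D=\poly(\lg N)$. That is, for every $T$ with $|T|\ge M^2$, the cell of a random edge of $T$ is within statistical distance $\eta$ of uniform.
\item[(iv)] \cite{TUZ07} For powers of two $k\le N$, a disperser with $D=\poly(\lg N)$ and $M\ge k/\poly(\lg N)$. That is, $|\Gamma(T)|\ge M/2$ whenever $|T|\ge k$.
\item[(v)] \cite{HLW06} For constant $\lambda>0$ and every square $V$, a graph with $N=M=V$ and arbitrarily large constant degree $d$, in which any sets $T$ and $B$ are joined by at most $d|T||B|/V+\lambda d\sqrt{|T||B|}$ edges.
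\end{enumerate}
\end{theorem}
Part (v) is the mixing lemma for a power of the Margulis--Gabber--Galil expander.

\paragraph*{A Stash.}
We will finish decoding with a wasteful sketch of small capacity. It follows the construction of selectors from dispersers~\cite{Ind02,CK05}.

\begin{lemma}\label{lem:stash}
There is an integer constant $c$ with the following property. For every $K$, for indices in $\bin^{2u}$, and for values in a field of size $2^{\Theta(u)}$ that exceeds $2^{2u}$, there is an explicit sketch of at most $Ku^c$ symbols that recovers all $K$-sparse vectors.
\end{lemma}

\begin{proof}
Assume $1\le K\le2^{2u}$. For each power of two $k\le K$, take a disperser with $M_k$ cells. There are at most $3u$ of them. Let $Q=\poly(u)$ bound their degrees and satisfy $M_k\ge k/Q$. Note that $M_k\le2kQ$. Put $R=8Q^2$ and $m=R+12uQR^2$. Each cell stores $m$ power sums of the entries adjacent to it.

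In one round of decoding, each cell proposes the entries of the $R$-sparse vector matching its power sums, if there is one. We subtract one proposal for every proposed index.

Suppose $t$ entries are non-zero, and let $k\le t<2k$. In the $k$-th disperser, at least $M_k/2$ cells contain a non-zero entry, and at most $tQ/R\le M_k/4$ cells contain more than $R$. So at least $M_k/(4Q)\ge t/R$ non-zero entries are proposed correctly. By (P1), a cell that makes a wrong proposal contains more than $m-R$ non-zero entries. Hence there are at most $R\cdot3uQt/(m-R)=t/(4R)$ wrong proposals. Each affects one index, so the round leaves at most $(1-3/(4R))t$ non-zero entries. After $O(Ru)$ rounds, none are left. \qed
\end{proof}

\section{Hashing Clustered Keys Uniquely}\label{sec:clustered}

In this section and the next, symbols come from a field of size $2^{\Theta(u)}$ that exceeds $2^{3u}$. Fix a constant $0<\eta\le1/72$, and put
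\[
\gamma=u^{-c-1},\qquad s_0=2^{\lceil\lg^4u\rceil},\qquad s_1=us_0/\gamma,\qquad s_2=us_1/\gamma .
\]
Let $P=\bin^{\le u}$ be the set of nodes of the binary trie, with root $\varnothing$. Let $G=\bin^\rho$ be a set of \emph{tags}, where $\lg s_0\le\rho=O(\lg^4u)$. A \emph{name} is a pair in $P\times G$, and it fits in $2u$ bits. Fix a capacity $K\le2^{2u}$.

A name $(\nu,g)\in T$ is \emph{stray} in $T$ if $\nu\ne\varnothing$ and fewer than $s_0$ names in $T$ have node $\nu$. Let $\stray(T)$ be the number of such names.

\begin{lemma}\label{lem:graph}
There is an explicit graph $\Gamma$ on the names, with degree $D=\poly(u)$ and $M=O(KD)$ cells, such that every set $T$ with $|T|\le K$ has at most $2D(3\eta|T|+\stray(T))$ shared edges.
\end{lemma}

\begin{proof}
Let $E:P\times[D_E]\to[M_E]$ be the $(K,\eta)$-lossless graph of Theorem~\ref{thm:graphs}(ii). Then $\lg D_E=O(\lg^3u)$, so $D_E^2\le s_0$. Let $X:G\times[D_1]\to[D_E]$ be the extractor of part (iii). Define
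\[
\Gamma_1((\nu,g),y)=\bigl(g,\;y,\;E(\nu,X(g,y))\bigr),
\]
with the last coordinate replaced by a special symbol when $\nu=\varnothing$.

List the non-root nodes occurring in $T$ as $\nu_1,\nu_2,\dots$, so that their numbers of names satisfy $t_1\ge t_2\ge\cdots$. Call $(\nu_i,z)$ \emph{repeated} if $E(\nu_i,z)=E(\nu_{i'},z')$ for a lexicographically smaller pair $(i',z')$. Let $\beta_i$ be the fraction of $z$ for which this holds. Losslessness gives $\sum_{i\le j}\beta_i\le\eta j$ for all $j$. Summation by parts then gives $\sum_it_i\beta_i\le\eta|T|$.

Discard the edges $((\nu,g),y)$ of $T$ for which $(\nu,X(g,y))$ is repeated. The map $\Gamma_1$ is injective on the remaining edges. If $t_i\ge s_0$, the extractor ensures that at most a fraction $\beta_i+\eta$ of the edges at $\nu_i$ are discarded. Therefore
\[
|\Gamma_1(T)|\ge D_1\bigl((1-2\eta)|T|-\stray(T)\bigr).
\]

The range of $\Gamma_1$ has size $KD_1\cdot2^{O(\lg^4u)}$. Apply part (ii) to this range with capacity $KD_1$. The resulting degree satisfies $\lg D_2=O((\lg\lg u)^3)$, so $D_2\le u$. The composed graph $\Gamma$ has degree $D=D_1D_2$, has $O(KD)$ cells, and satisfies $|\Gamma(T)|\ge D((1-3\eta)|T|-\stray(T))$. \qed
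\end{proof}

\begin{definition}
A set $T$ of names is \emph{clustered} if $|T|\le K$ and there is a set $H$ of at most $\gamma K/s_1$ nodes such that all but $\gamma K$ names in $T$ have their node in $H\cup\{\varnothing\}$.
\end{definition}

We turn graphs into sketches as Alon, Edmonds and Luby do~\cite{AEL95}. In the \emph{edge sketch} of a graph of degree $D$, each value is encoded as a Reed--Solomon codeword of length $D$, and one symbol is placed on each edge. Each cell stores some number of power sums of the symbols on its edges.

In the next two lemmas we also keep, for each symbol position of the values, a stash of capacity $\lfloor2\gamma K/\eta\rfloor$. By Lemma~\ref{lem:stash}, each stash has at most $2K/(\eta u)\le\eta K$ symbols.

\begin{lemma}\label{lem:clustered}
For some $a\le\poly(u)$, there is an explicit sketch of $O(Ka)$ symbols, for values of $a$ symbols, that recovers every vector with clustered support.
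\end{lemma}

\begin{proof}
Use the edge sketch of $\Gamma$ with $a=\lceil D/2\rceil$ and two power sums per cell. Let $v$ have clustered support, with node set $H$. The decoder maintains the sketch of a residual $f$, initially $v$, and a set of \emph{admitted} nodes, initially $\{\varnothing\}$. It runs $\lceil\lg(1/\gamma)\rceil\le u/2$ rounds of the following steps.
\begin{enumerate}
\item If the power sums of a cell match a single non-zero symbol on one of its edges, write this symbol on that edge. All other edges receive zero.
\item For each name with a non-zero edge, look for a codeword within distance $D/4$ of its edge symbols. If a non-zero one is found, the name and the corresponding value form a \emph{candidate}.
\item Admit every node with at least $s_1$ candidates. Subtract from $f$ all candidates whose node is admitted.
\end{enumerate}
We show by induction that $t=|\supp f|$ stays at most $K$ and that each round has at most $2K$ candidates.

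By the induction hypothesis, at most $uK/s_1=\gamma K/s_0$ non-root nodes have been admitted. Since $f$ agrees with $v$ at all other nodes,
\[
\stray(\supp f)\le\gamma K+|H|s_0+\gamma K\le3\gamma K.
\]
So $\supp f$ has at most $6D(\eta t+\gamma K)$ shared edges. Step 1 errs only in cells that contain at least two edges of $\supp f$. In such a cell it errs only on the shared edges and on at most one other edge. It therefore makes at most $9D(\eta t+\gamma K)$ errors. The code has distance greater than $D/2$, so step 2 is correct for all but $36(\eta t+\gamma K)$ names. In particular, there are at most $2K$ candidates.

A correct candidate that is not subtracted lies in $\supp v$ and has a node with fewer than $s_1$ candidates. There are at most $\gamma K+|H|s_1\le2\gamma K$ of these. The round thus leaves at most $t/2+38\gamma K\le K$ non-zero entries, which completes the induction. After the last round, $t\le77\gamma K\le2\gamma K/\eta$, and the stashes recover $f$. \qed
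\end{proof}

\begin{lemma}\label{lem:hint}
For some $a\le\poly(u)$, there is an explicit sketch of at most $(1+30\eta)Ka$ symbols, for values of $a$ symbols, that recovers every vector given a clustered hint.
\end{lemma}

\begin{proof}
Consider an edge sketch of degree $D'$ with $k$ power sums per cell and values of $\lceil(1-\theta)D'\rceil$ symbols. Suppose that the values outside a set $T'$ are known and have been subtracted. Call an edge of $T'$ \emph{blocked} if its cell contains more than $k$ edges of $T'$. By (P1), we learn the symbols on all unblocked edges. If at most $\theta D'|T'|/2$ edges are blocked, then at least half of $T'$ has at most $\theta D'$ blocked edges each, and we learn these values. After $O(u)$ such rounds, the remaining set $T'$ is empty or has more than $\theta D'|T'|/2$ blocked edges. We use this peeling process twice.

The first sketch uses $\Gamma$ with $k=1$ and $\theta=16\eta$. Let $T$ be the hint. Every $T'\subseteq T$ has $\stray(T')\le\gamma K+|H|s_0\le2\gamma K$. If peeling stops at a non-empty $T'$, then Lemma~\ref{lem:graph} gives $\stray(T')>\eta|T'|$. So $|T'|<2\gamma K/\eta$, and the stashes recover the rest.

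The second sketch compresses the $M$ cells of the first. Only the cells in $\Gamma(T)$ can be non-zero, and there are at most $K'=KD$ of them. Choose a square $V=O(K')$ with $V\ge\max\{M,K'\}$. Take the graph of Theorem~\ref{thm:graphs}(v) with $\lambda^2\le\eta^3K'/(2V)$ and $d\ge V/(\eta K')$. Put $k=\lceil(1+\eta)K'd/V\rceil$ and $\theta=2\eta$. Suppose a set $T'$ with $|T'|\le K'$ has $\beta$ blocked edges. They end in at most $\beta/k$ cells, so
\[
\beta\le\frac{\beta}{1+\eta}+\lambda d\sqrt{|T'|\beta/k},
\qquad\text{and hence}\qquad
\beta\le\frac{(1+\eta)\lambda^2V}{\eta^2K'}\,d|T'|\le\eta d|T'|.
\]
Thus peeling the second sketch always succeeds. It has $Vk\le(1+2\eta)KDd$ symbols.

Finally, run $\lceil(1-2\eta)d\rceil$ copies of the first sketch side by side, so that each of its cells holds one value for the second. Store only the second sketch and the stashes. The values now have $a\ge(1-18\eta)Dd$ symbols, and the size is at most $(1+2\eta)KDd+\eta Ka\le(1+30\eta)Ka$. \qed
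\end{proof}

\section{Staggered Sketches for Long Values}\label{sec:long}

We first describe staggering in general. Cut a vector into planes $v_0,\dots,v_{L-1}$, and let all other planes be zero. Take a family of linear functions $\varphi$ of a plane, called \emph{rows}, each with a \emph{delay} $d(\varphi)\in\{0,\dots,W\}$. For $0\le\tau<L+W$, the \emph{slot} $z_\tau$ is the vector indexed by the rows with
\[
z_\tau(\varphi)=\varphi(v_{\tau-d(\varphi)}).
\]
We store $Bz_\tau$ for every $\tau$, where $B$ is an inner sketch. Suppose that from the earlier slots we can compute a prediction $\hat z_\tau$ such that $B$ recovers $z_\tau-\hat z_\tau$. By linearity, we can then recover the slots one after another.

\begin{theorem}\label{thm:long}
For every constant $\varepsilon>0$, there is an integer $A=\poly(u)$ such that for all $n$ and all $\ell\ge A$ there are
\begin{enumerate}
\item[(a)] an explicit sketch of at most $(1+\varepsilon)n\ell$ digits that recovers every vector in $(\F_p^\ell)^U$ given a hint of size at most $n$, and
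\item[(b)] an explicit sketch of $O(n\ell)$ digits that recovers every $n$-sparse vector in $(\F_p^\ell)^U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $n\le2^u$. It suffices to treat one value length $\ell_0$ that is bounded by a polynomial in $u$ independent of $n$. Values of length $\ell\ge\ell_0/\eta$ are then cut into chunks of length $\ell_0$, at the cost of a factor $1+\eta$.

\paragraph*{Construction.}
Let $\Gamma_0$ be the $(s_2,\gamma)$-lossless graph on $U$ from Theorem~\ref{thm:graphs}(i), of degree $D_0=\poly(u)$. Cut each value into $L=\lceil u/\eta\rceil$ planes and each plane into $D_0$ parts of $a$ symbols. Part $y$ of key $x$ receives the tag $(y,\Gamma_0(x,y))$, which has $O(\lg^4u)$ bits.

Let $\sigma_j(\nu,g)$ be the sum, in plane $j$, of the parts with tag $g$ whose key has prefix $\nu$. The rows are these sums for the names $(\nu,g)$ in which $\nu$ is the root or ends in $1$. The delay of such a row is $|\nu|$. There are $L+u$ slots, and a key contributes to at most $D_0(u+1)$ entries of each. Since $\sigma_j(\nu0,g)=\sigma_j(\nu,g)-\sigma_j(\nu1,g)$, the slots before $\tau$ determine $\sigma_j(\nu,g)$ whenever $j+|\nu|<\tau$.

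\paragraph*{Branching Nodes.}
Let $S$ be the hint in case (a) and the support in case (b). Let $S_g$ be the set of keys in $S$ that have a part with tag $g$. Call $(\nu,g)$ \emph{branching} if $S_g$ has keys below both children of $\nu$. A non-empty $S_g$ gives exactly $|S_g|-1$ branching pairs, and $\sum_g|S_g|\le nD_0$.

Call $\nu$ \emph{heavy} if more than $s_2$ keys of $S$ lie below it, and \emph{light} otherwise. The set $H=\{\nu1:\nu\text{ heavy}\}$ has at most $un/s_2=\gamma n/s_1$ nodes. The maximal light nodes split $S$ into sets $S'$ of size at most $s_2$. The number of branching pairs in the subtree of such a node is $D_0|S'|$ minus the number of distinct tags of $S'$. By losslessness, this is at most $\gamma D_0|S'|$. Hence
\begin{equation}\label{eq:light}
\text{at most $\gamma nD_0$ branching pairs have a light node.}
\end{equation}

\paragraph*{Part (a).}
Let $B$ be the sketch of Lemma~\ref{lem:hint} with $K=nD_0$. If $(\nu,g)$ is not branching, then $\sigma_j(\nu1,g)$ is zero or equals $\sigma_j(\nu,g)$, and the hint tells us which. We can therefore predict a slot everywhere except at the names $(\varnothing,g)$ with $S_g\ne\emptyset$ and the names $(\nu1,g)$ with $(\nu,g)$ branching. These form a known set of at most $K$ names, which is clustered by~\eqref{eq:light}. So we recover all slots, and the sums at the leaves give the values. The size is at most
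\[
(L+u)(1+30\eta)nD_0a\le(1+\eta)(1+30\eta)\,n\cdot LD_0a
\]
symbols, for values of $LD_0a$ symbols. Choosing $\eta$ small enough proves (a).

\paragraph*{Part (b).}
Replace each part $f$ of key $x$ by the pair $(f,\xi_xf)$. Let $B$ consist of two copies of the sketch of Lemma~\ref{lem:clustered} with $K=2nD_0$. The size is $O(n\cdot LD_0a)$ symbols.

We predict zero at the root. To predict $\sigma_j(\nu1,g)$, we guess that the whole sum $\sigma_j(\nu,g)$ comes from one child of $\nu$, chosen by the first rule that applies.
\begin{enumerate}
\item If a child had a non-zero sum for tag $g$ in an earlier plane, choose such a child.
\item If $\sigma_j(\nu,g)=(f,\xi_xf)$ for some $f\ne0$ and some key $x$ below $\nu$, choose the child above $x$.
\item Choose $\nu0$.
\end{enumerate}
All of these quantities are known from earlier slots, and only non-zero sums need to be processed.

Suppose the guess is wrong in slot $\tau$ although $(\nu,g)$ is not branching. Then $\sigma_j(\nu,g)\ne0$. Rule 1 would have been correct, so $j$ is the first plane in which this sum is non-zero. Rule 2 is correct for a single key, so at least two keys of $S_g$ lie below $\nu$. Let $(\mu,g)$ be the nearest branching pair below $\nu$. The sums at $\mu$ and $\nu$ agree in all planes. Hence $(\mu,g)$ determines $j$, and then $|\nu|=\tau-1-j$ determines $\nu$.

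In each slot, a branching pair thus accounts for at most two wrong guesses: its own and one above it. Including the root, at most $K$ entries are mispredicted. By~\eqref{eq:light}, all but $\gamma K$ of them have their node in $H\cup\{\varnothing\}$. So the error has clustered support, and $B$ recovers it. \qed
\end{proof}

\section{Supporting Short Values}\label{sec:short}

To set up a recursion, we let an index be a pair $(q,x)$ of a \emph{label} $q$ and an \emph{offset} $x\in\bin^b$. A vector is \emph{$(n,s)$-grouped} if it has at most $n$ non-zero entries and these have at most $n/s$ distinct labels. The next lemma pays for the offsets only.

\begin{lemma}\label{lem:short}
Let $r\ge1$ be a constant integer, and let labels and offsets have $O(u)$ bits. There is an $m_r=\poly(u)$ such that for all $b\ge1$, $\ell\le\poly(u)$ and $m_r\le n\le2^{O(u)}$, there is an explicit sketch of
\[
O\bigl(n(\ell+b^{1+1/r}\lg^{3r}u)\bigr)
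\]
digits that recovers every $(n,m_r)$-grouped vector.
\end{lemma}

We prove the lemma by induction on $r$. Let $m_0$ be the threshold $A$ of Theorem~\ref{thm:long} for indices of $O(u)$ bits.

\subsection{Construction}

Let $R$ be the smallest power of two with $R\ge u^2m_{r-1}$, and put
\[
m=m_r=4R,\qquad C=\lg m+1,\qquad\Delta=\lceil b^{1-1/r}\rceil,\qquad h=\lceil b/\Delta\rceil,\qquad w=b\lceil\lg u\rceil^{3r-1}.
\]
Symbols now come from $\F_{p^w}$. Cut each value into $\lceil\ell/w\rceil$ planes of one symbol. Read each offset as a string of $h$ characters of $\Delta$ bits. Every label is then the root of a trie of height $h$.

The \emph{sequence} of a node $\nu$ in plane $j$ consists of the first $m$ power sums of the entries of $v_j$ below $\nu$, where $\xi_x$ depends on the offset only. There is a row $(\nu,e)$ for every node $\nu$ and every exponent $0\le e<m$. Its delay is
\[
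C\cdot\mathrm{depth}(\nu)+\lceil\lg(e+1)\rceil .
\]
We choose the inner sketch in Section~\ref{sec:finish}.

Fix a slot. A plane is \emph{active} at $\nu$ if a term of its sequence at $\nu$ lies in this slot. It is \emph{complete} at $\nu$ if all terms lie in earlier slots. The delays ensure two properties. First, a plane that is active at a node is complete at all its proper ancestors. Second, when term $e$ of a sequence is due, we already know a prefix of length at least $e/2$.

To \emph{extrapolate} a sequence means to continue its known prefix by the shortest recurrence. By (P3), extrapolating a sequence of complexity $k$ can err only at exponents below $4k$.

\subsection{Predicting a Slot}

We predict zero at the roots. Say that a node $\nu$ \emph{looks light} if there is a set of at most $R$ indices below $\nu$ such that, for every plane $j$ complete at $\nu$, some vector $f_j^\nu$ supported on this set matches the sequence of $\nu$. By (P2), these vectors are unique and can be found efficiently. Let $W(\nu)$ be the union of their supports. We predict the children of $\nu$ as follows.
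\begin{itemize}
\item Suppose $\nu$ looks light. For each child $\mu$ and active plane $j$, subtract from the sequence of $\mu$ the power sums of the part of $f_j^\nu$ below $\mu$. Extrapolate the difference and add the power sums back.
\item Suppose $\nu$ does not look light. The \emph{record} of a child is the largest complexity of its sequence in a plane that is complete at that child, or zero if there is none. Pick a child with the largest record as the \emph{favourite}. Extrapolate the sequences of all other children. Predict the favourite so that the children add up to $\nu$.
\end{itemize}
Only nodes that have shown a non-zero term, and $\poly(u)$ children of each, need to be processed. This takes time $n\cdot\poly(u)$.

Let $S$ be the support of the whole vector. Call a node \emph{heavy} if more than $R$ indices of $S$ lie below it, and \emph{light} otherwise.

\begin{lemma}\label{lem:predict}
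For every slot there are integers $e_\mu\ge0$ with $\sum_\mu e_\mu=O(n)$ such that row $(\mu,e)$ is mispredicted only if $e<e_\mu$. Moreover, $e_\mu=0$ unless $\mu$ is a root above an index of $S$ or a child of a heavy node.
\end{lemma}

\begin{proof}
At most $n/m$ roots lie above an index of $S$. Setting $e_\mu=m$ for them contributes at most $n$.

The \emph{weight} of a non-favourite child is the largest complexity of a sequence that we extrapolate for it in this slot. The \emph{cost} of a node is the total weight of its non-favourite children. For such a child, let $e_\mu$ be four times its weight. The favourite is mispredicted at an exponent only if a sibling is, so we give it the largest $e_\mu$ of its siblings. A light node looks light, and its vectors $f_j^\nu$ are the true ones, so its cost is zero. It remains to show that the heavy nodes have total cost $O(n)$.

A heavy node \emph{sheds} the indices of $S$ below its light children. Let $\shed(\nu)$ be their number, so that $\sum_\nu\shed(\nu)\le n$. Call a heavy node \emph{plain} if it has exactly one heavy child and $\shed(\nu)\le R$, and \emph{special} otherwise. The forest of heavy nodes has at most $n/R$ leaves. So there are $O(n/R)$ special nodes, and they have $O(n/R)$ heavy children in total. Every weight is at most $m$, and by (P3) the light children of $\nu$ have total weight at most $\shed(\nu)+R$. The special nodes therefore have total cost $O(n)$.

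The plain nodes form $O(n/R)$ downward paths, each ending just above a special node. Cut a path whenever the current piece has shed more than $R$ indices. This gives $O(n/R)$ \emph{segments}, each shedding at most $2R$ indices. We show that a segment $\nu_1,\dots,\nu_k$ has cost $O(R)$. Let $\nu_{k+1}$ be the heavy child of $\nu_k$.

\paragraph*{Nodes that Look Light.}
Suppose $\nu_i$ looks light. Let $W_i$ consist of the indices of $W(\nu_i)$ that are not below $\nu_{i+1}$. The light children of $\nu_i$ have total weight at most $\shed(\nu_i)+|W_i|$. In each active plane, the extrapolated differences add up to zero, so the same bound holds for the weight of $\nu_{i+1}$. Thus $\nu_i$ has cost at most $2(\shed(\nu_i)+|W_i|)$.

Let $\nu_a$ be the first node of the segment that looks light, and let plane $j$ be complete at $\nu_i$. Add to $f_j^{\nu_i}$ the entries of $v_j$ shed by $\nu_a,\dots,\nu_{i-1}$, none of which lies below $\nu_i$. The result has the same $m$ power sums as $f_j^{\nu_a}$. The two vectors differ in at most $4R=m$ entries, so they are equal by (P1). It follows that $W(\nu_i)\subseteq W(\nu_a)$. The sets $W_i$ are therefore disjoint subsets of a set of size at most $R$, and these nodes have total cost at most $6R$.

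\paragraph*{The Other Nodes.}
Suppose $\nu_i$ does not look light. Its cost is at most $\shed(\nu_i)$, plus the weight of $\nu_{i+1}$ if that child is not the favourite. In the latter case, call $i$ a \emph{miss}. The first miss adds at most $m$.

Let $a<i$ be consecutive misses. The favourite of $\nu_a$ is a light child, so its record is at most $\shed(\nu_a)$. The record of $\nu_{a+1}$ is no larger. Every plane active at $\nu_{i+1}$ is complete at $\nu_{a+1}$, so it has complexity at most $\shed(\nu_a)$ there. Its sequences at $\nu_{a+1}$ and $\nu_{i+1}$ differ by the power sums of the entries shed in between. By (P3), the weight of $\nu_{i+1}$ is at most $\shed(\nu_a)+\dots+\shed(\nu_i)$. Each node appears in at most two of these sums, so the later misses add at most $4R$. These nodes thus have total cost at most $2R+m+4R=O(R)$. \qed
\end{proof}

\subsection{Completing the Recursion}\label{sec:finish}

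\begin{proof}[of Lemma~\ref{lem:short}]
There are at most $hn/R\le n/m_{r-1}$ heavy nodes, and at most $n/m\le n/m_{r-1}$ roots above indices of $S$. We give an inner sketch of $O(nw)$ digits that recovers the prediction error.

If $r=1$, the tries are binary. Group the rows of each node into blocks of $m_0$ consecutive exponents, and treat a block as one value of $m_0w$ digits. By Lemma~\ref{lem:predict}, the errors lie in initial segments of total length $O(n)$ at $O(n/m_0)$ nodes. They therefore meet $O(n/m_0)$ blocks. Theorem~\ref{thm:long}(b) recovers them from $O(nw)$ digits.

If $r>1$, give row $(\mu,e)$ the parent of $\mu$ as its label, and the last character of $\mu$ together with $e$ as its offset. Each root gets a dummy parent of its own. The new labels have $O(u)$ bits, and the new offsets have $b'=\Delta+\lg m$ bits. By Lemma~\ref{lem:predict}, the error is $(n',m_{r-1})$-grouped for some $n'=O(n)$ with $n'\ge2n$. We have $(b')^{r/(r-1)}=O(b\lg^2u)$, so the induction hypothesis gives an inner sketch of size $O(n(w+b\lg^{3r-1}u))=O(nw)$.

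In both cases there are at most $\lceil\ell/w\rceil+C(h+1)$ slots. The total size is
\[
O\bigl(n(\ell+wh\lg u)\bigr)=O\bigl(n(\ell+b^{1+1/r}\lg^{3r}u)\bigr).
\]
An update causes $\poly(u)$ updates to inner sketches, and the recursion has constant depth, so the sketch is explicit. Once all slots are recovered, the rows with exponent zero at the leaves give the values. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sketch}]
For $\ell\ge A$, use Theorem~\ref{thm:long}(b). Otherwise, fix an integer $r>1/\alpha$. If $n\ge m_r$, apply Lemma~\ref{lem:short} with a single label and $b=u$. If $n<m_r=\poly(u)$, cut the values into symbols of $u+1$ digits and store $2n$ power sums of each plane. \qed
\end{proof}

\section{IBLTs and Hash Functions}

As is usual for IBLTs, an insertion and a deletion of the same pair cancel, and the pairs and false deletions that remain are assumed to have distinct keys.

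\begin{proof}[of Theorem~\ref{thm:iblt}]
For each key $x$, let $\chi_x\in\F_3$ be the number of its insertions minus the number of its deletions. Let $v_x\in\F_2^\ell$ be the sum of the values in these operations. The table stores the sketches of $\chi$ and $v$ from Theorem~\ref{thm:sketch}. Both are linear, so tables can be subtracted.

Suppose that at most $n$ pairs and false deletions remain. Their keys form the support of $\chi$, and $\chi_x=\pm1$ tells the two kinds apart. The vector $v$ is supported on the same keys and holds their values. ListEntries recovers both vectors.

For long values, sketch $v$ with Theorem~\ref{thm:long}(a) for $\varepsilon/2$, and use $\supp\chi$ as the hint. The sketch of $\chi$ takes at most $\varepsilon n\ell/2$ bits once $\ell$ is a large enough polynomial in $u$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hash}]
Let $\Phi$ be the binary matrix of Theorem~\ref{thm:sketch}, or of Theorem~\ref{thm:long}(a) for long values. The seed is a uniform vector $z$ with one bit for each row of $\Phi$, and $x$ is hashed to $(\Phi^{\mathsf T}z)_x\in\F_2^\ell$. For any set $S$ of $n$ keys, $\Phi$ is injective on the vectors supported on $S$. The map $z\mapsto(\Phi^{\mathsf T}z)_S$ is therefore surjective, and the $n$ hash values are uniform and independent.

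To evaluate the function at $x$, compute the $\ell$ columns of $\Phi$ that belong to $x$ and take their inner products with $z$. Each column takes time $\poly(u)$, because $\Phi$ acts separately on chunks of at most $\poly(u)$ bits of the values. \qed
\end{proof}

\end{document}
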